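\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\SSS{\mathcal S}
\newcommand\ZZ{\mathbb Z}
\newcommand\tO{\tilde O}
\newcommand\hO{\hat O}
\newcommand\pmax{p_{\max}}

\title{Minimizing Tardy Processing Time on a Single Machine\\
in $\tO(n)+\pmax^{3/2+o(1)}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $1||\sum p_jU_j$, the problem of ordering $n$ jobs on one machine so that the jobs
missing their due dates have least total processing time. Bringmann, Fischer, Hermelin, Shabtay
and Wellnitz solved it in $\tO(P^{7/4})$ time, where $P$ is the sum of all processing times, and
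Fischer and Wennmann later reached $\tO(P)$. In terms of the largest processing time $\pmax$,
the best published bound is $\tO(n+\pmax^3)$, due to Klein, Polak and Rohwedder.

We give a deterministic algorithm that runs in $\tO(n)+\pmax^{3/2+o(1)}$ time. It rests on a
dichotomy: either the subset sums of the relevant jobs contain a long progression, or almost all
of these jobs lift to a thin cone in $\ZZ^2$. In the second case we use planar geometry to merge
due dates and to locate a solution, and then simulate the Lawler--Moore dynamic program in a
narrow strip.
\end{abstract}

\section{Introduction}

An instance of $1||\sum p_jU_j$ consists of jobs $1,\dots,n$, each with a positive integer
\emph{processing time} $p_j$ and \emph{due date} $d_j$. A schedule runs the jobs one after another
from time $0$. A job is \emph{early} if it finishes by its due date and \emph{tardy} otherwise.
The task is to compute the least possible total processing time of the tardy jobs. With a common
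due date this is Subset Sum. The problem is therefore NP-hard, and one looks for fast
pseudo-polynomial algorithms. We write $P=\sum_jp_j$, $\pmax=\max_jp_j$ and $d_{\max}=\max_jd_j$.

\subsection{State of the Art}

The dynamic program of Lawler and Moore~\cite{LM} takes $O(nP)$ time. Bringmann \emph{et
al.}~\cite{BFHSW} gave the first bound that is subquadratic in $P$, namely $\tO(P^{7/4})$. The
exponent was lowered to $5/3$ by Klein, Polak and Rohwedder~\cite{KPR}, to $7/5$ by Schieber and
Sitaraman~\cite{SS}, and finally to $1$ by Fischer and Wennmann.

\begin{theorem}[\cite{FW}]\label{thm:FW}
$1||\sum p_jU_j$ can be solved in $\tO(P)$ time.
\end{theorem}

This exponent is optimal under SETH~\cite{ABHS}. However, $P$ can be as large as $n\pmax$, and
the known bound in terms of $\pmax$ is much weaker.

\begin{theorem}[\cite{KPR}]\label{thm:KPR}
$1||\sum p_jU_j$ can be solved in $\tO(n+\pmax^3)$ time.
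\end{theorem}

For Subset Sum, Chen, Lian, Mao and Zhang~\cite{CLMZ} obtained $\tO(n+\pmax^{3/2})$ time.
Recently Jin and Mao~\cite{JM} and Chen, Mao and Zhang~\cite{CMZ} reached the exponent $1+o(1)$.
These algorithms regroup the items freely, which due dates do not permit. Fischer and Wennmann
asked whether $1||\sum p_jU_j$ can be solved in $\tO(n+d_{\max})$ or even $\tO(n+\pmax)$ time.
This leads to our question:
\begin{quote}\centering
\emph{How small can $c$ be in an $\tO(n+\pmax^c)$ time algorithm for $1||\sum p_jU_j$?}
\end{quote}

\subsection{Our Results}

\begin{theorem}\label{thm:main}
$1||\sum p_jU_j$ can be solved deterministically in time
\[
\tO(n)+\pmax^{3/2}\cdot 2^{O(\sqrt{\log\pmax\log\log\pmax})}.
\]
\end{theorem}

This halves the exponent in Theorem~\ref{thm:KPR}. Apart from the time to read and sort the
input, it is polynomially faster than Theorem~\ref{thm:FW} whenever $P\ge\pmax^{3/2+\varepsilon}$.
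It also gives $\tO(n+d_{\max})$ time whenever $d_{\max}\ge\pmax^{3/2+\varepsilon}$.

We do not reach $\tO(n+\pmax)$, and we do not claim that $3/2$ is optimal. In
Section~\ref{sec:discussion} we show that any exponent for $1||\sum p_jU_j$ carries over to a
decision version of Min-Witness Convolution. The fastest method we know for that problem is
$(\max,\min)$-convolution. Its exponent stood at $3/2$ from 1989~\cite{Kosaraju} until a very
recent improvement to $3/2-\varepsilon$~\cite{Hamming}.

The proof has four main ingredients. A dichotomy (Theorem~\ref{thm:dichotomy}) either bounds the
range of the dynamic program or lifts the jobs to the plane. In the plane, most due dates can be
merged (Theorem~\ref{thm:merge}). Some solution then either follows one of two fractional optima
or has room to spare at most due dates (Lemma~\ref{lem:normal}). Finally, we follow a fractional
optimum through many blocks of jobs at about the cost of a single block
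(Theorem~\ref{thm:walk}).

Several ideas come from earlier work. Comparing a solution with the one that takes the latest
jobs is the approach of~\cite{KPR}. Finding new subset sums as string mismatches is due
to~\cite{Axiotis,CI}, and was brought to our problem in~\cite{FW}. Combining a progression with
a cover of the residues, and extracting common divisors, follows~\cite{GM,BW}. Lifting items to
a lattice is central to~\cite{JM,CMZ}; we need only two dimensions, and obtain the lift from a
short Fourier argument in the style of Bogolyubov. Our use of the Steinitz lemma
follows~\cite{EW}.

\subsection{Roadmap}

Section~\ref{sec:prelim} collects our tools and states the two structural theorems.
Section~\ref{sec:low} finds solutions that need only a short range of the dynamic program.
Section~\ref{sec:lift} finds the remaining ones and proves Theorem~\ref{thm:main}. The deferred
proofs are in Sections~\ref{sec:walk} and~\ref{sec:structure}, and
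Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM. Let $w$ be the least power of $4$ that is at least $\pmax$ and at least a
sufficiently large constant, and put $\lambda=\log_2^5w$. The notation $\tO$ hides powers of
$\log(nw)$, and $\hO$ also hides a factor $2^{O(\sqrt{\log w\log\log w})}$. We call $p_j$ the
\emph{size} of job $j$, and $p(E)=\sum_{j\in E}p_j$ the \emph{mass} of a set $E$. A \emph{group}
consists of all jobs with a given size and due date. We write $P_j=p_1+\dots+p_j$ and
$x^+=\max\{x,0\}$, and $\SSS(X)$ for the set of subset sums of a multiset $X$.

\paragraph*{Known tools}

\begin{lemma}\label{lem:tools}
The following can be done deterministically.
\begin{enumerate}
\item[(a)] Computing $\SSS(X)\cap[0,D]$ in $\tO(|X|+D)$ time \cite{Bringmann,Chan}.
\item[(b)] Computing the sumset $X+Y$ in $\tO(|X+Y|)$ time \cite{BFN}.
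\item[(c)] Maintaining strings under splitting, concatenation and equality tests, in
polylogarithmic time per operation \cite{MSU}.
\end{enumerate}
\end{lemma}

We store sets as bit strings. By (c) and binary search, the positions where two substrings
differ can be listed in polylogarithmic time each.

\begin{lemma}\label{lem:facts}
\leavevmode
\begin{enumerate}
\item[(a)] Vectors of norm at most $1$ in a normed plane that sum to zero can be ordered so that
all partial sums have norm at most $2$ \cite{GS}.
\item[(b)] If $X$ is a nonempty subset of a finite abelian group $G$, then some nonempty sum of
at most $\lceil|G|/|X|\rceil$ elements of $X$, with repetitions allowed, is zero \cite{Hamidoune}.
\end{enumerate}
\end{lemma}

\paragraph*{Paths}

A \emph{path} is a real sequence $y_0,\dots,y_n$ with $0\le y_j-y_{j-1}\le p_j$. It \emph{takes}
job $j$ if this increment is $p_j$, and \emph{rejects} it if the increment is $0$. It is
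\emph{integral} if $y_0\in\ZZ$ and it takes or rejects every job. Paths are closed under adding
constants, convex combinations, and pointwise minima and maxima. We use three operations.
\begin{itemize}
\item \emph{Tightening} replaces a sequence $d$ by the highest path below it, whose $j$th value
is $\min_i\bigl(d_i+(P_j-P_i)^+\bigr)$. Two scans compute it.
\item The \emph{shadow} of an integer-valued path $d$ is an integral path $b$ with $b_0=d_0$. It
copies $d$ on the jobs that $d$ takes or rejects, and it takes any other job exactly if that
keeps $b\le d$. By induction, $d-w<b\le d$.
\item \emph{Mirroring} reverses the order of the jobs and maps $y$ to $(y_{n-j}-P_{n-j})_j$. It
swaps taking with rejecting and preserves the pointwise order.
\end{itemize}

Sort the jobs by due date and put $d_0=0$. A set of jobs can be made early if and only if its
integral path from $0$ stays below $d$~\cite{LM}. So we tighten $d$ and put $t=d_n$. The shadow
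shows that the largest early mass lies in $(t-w,t]$. To test whether it is at least $t-\delta$,
append $O(\log w)$ jobs with due date $t$ and subset sums $\{0,\dots,\delta\}$, and ask for early
mass exactly $t$. By binary search, it suffices to solve $O(\log w)$ instances of the following
problem: \emph{given a path $d$ from $0$ to $t$, is there an integral path from $0$ to $t$ below
$d$?} We call such an integral path a \emph{solution}.

A solution can reject mass at most $e_j=d_j-P_j+P-t$ after job $j$. The sequence $e$ is
nonincreasing, and it is the mirror image of $d$. Fix $k$ such that
$\Delta=d_k-e_k=P_k-P+t$ satisfies $|\Delta|\le w$. Call $A\subseteq[1,k]$ \emph{left-feasible}
if $p(A\cap[1,j])\le d_j$ for all $j\le k$. Call $B\subseteq(k,n]$ \emph{right-feasible} if
$p(B\cap(j,n])\le e_j$ for all $j\ge k$. Solutions correspond to such pairs $(A,B)$ with
$p(A)-p(B)=\Delta$, where $A$ holds the jobs taken up to $k$ and $B$ the jobs rejected after $k$.
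The \emph{height} of the solution is $p(A)$.

Some solution, if there is any, has $\min\{|A|,|B|\}<w$. Indeed, pick $w$ jobs from each side and
match each of the $w+1$ prefix sums of the lighter sequence to the first prefix sum of the other
that is at least as large. Two matches have the same difference. This gives nonempty subsets of
$A$ and $B$ of equal mass, which we can delete. We may therefore lower each $d_j$ to at most
$(P_j-P+t)^++2w^2$, and assume that $d_k,e_k=O(w^2)$.

\paragraph*{Planar lifts}

A \emph{scale} is a power of two $\sigma\in[w,w^{3/2}]$. Let $\|x\|$ be the distance from $x$ to
the nearest integer.

\begin{definition}
At scale $\sigma$, a positive integer $p$ \emph{fits} $\alpha\in\mathbb R$ if
$\|\alpha p\|\le4p/\sigma$. We call $\alpha$ \emph{minor} if no positive integer below
$\sigma/(16w)$ fits it. A multiset of sizes is
\begin{itemize}
\item \emph{flat} if all of it, except for mass at most $\lambda\sigma$, fits one minor $\alpha$;
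\item \emph{dense} if for some $g\le\sigma/w$ it contains a multiset $G$ of multiples of $g$
such that $p(G)\le\lambda\sigma$ and $\SSS(G)$ contains all multiples of $g$ in a subinterval of
$[0,p(G)]$ of length $2\sigma$.
\end{itemize}
\end{definition}

Let $p$ fit a minor $\alpha$, and let $a$ be the integer nearest to $\alpha p$. The \emph{lift}
of $p$ is $\hat p=(p,a)$ and its \emph{slope} is $\rho(p)=a/p$. The reduced denominator of $a/p$
also fits $\alpha$. Hence
\begin{equation}\label{eq:lift}
|\rho(p)-\alpha|\le4/\sigma
\qquad\text{and}\qquad
p/\gcd(\hat p)\ge\sigma/(16w).
\end{equation}
We prove the next two theorems in Section~\ref{sec:structure}.

\begin{theorem}\label{thm:dichotomy}
Given a multiset $X$ of sizes and a scale $\sigma$, in $\tO(|X|+\sigma)$ time we can either find
a rational $\alpha$ showing that $X$ is flat, or correctly report that $X$ is dense.
\end{theorem}

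\begin{theorem}\label{thm:merge}
Let $n$ jobs have due dates in $[d_0,d_0+D]$, where $1\le D\le w^2$, and let $\alpha$ be minor at
scale $\sigma$. In $\tO(n)$ time we can lower due dates within this interval so that the
following hold.
\begin{enumerate}
\item[(i)] For each start time $x\le d_0$, the set of attainable early masses is unchanged.
\item[(ii)] For each power of two $q\le w$, the jobs with sizes in $(q/2,q]$ that fit $\alpha$
form $\hO(D/q+w^2/\sigma)$ groups.
\end{enumerate}
\end{theorem}

\section{Algorithm via Sparse Sumsets}\label{sec:low}

This section deals with solutions of small height. We first speed up the Lawler--Moore update
$S\gets(S\cup(S+p_j))\cap[0,d_j]$ when there are few groups.

\begin{lemma}\label{lem:batch}
Let $S\subseteq[0,d_0]$, and let $n$ jobs have due dates in $[d_0,D]$, where $D\ge w$. Suppose
that $N$ groups are marked, and that the sizes of the other groups, counted once per group, sum
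to $W$. Then all $n$ updates can be carried out in $\tO(n+D+W+\sqrt{NwD})$ time.
\end{lemma}

\begin{proof}
The set $S$ only grows. Consider a group of $u$ jobs of size $p$ and due date $d$. Its
\emph{seeds} are the elements of $(S+p)\setminus S$ that are at most $d$. To apply the group, we
insert $x,x+p,\dots$ for each seed $x$, stopping after $u$ insertions, at an old element, or on
passing $d$. So it suffices to find the seeds. For an unmarked group we list $S\triangle(S+p)$.
This set has $2|(S+p)\setminus S|$ elements, which is at most $2p$ plus twice the number of
seeds. All this costs $\tO(n+D+W)$.

Cut the sequence of groups into batches with $b=\lceil\sqrt{Nw/D}\rceil$ marked groups each, and
fix a batch. Let $S$ be the set at its start, $X$ the set of its marked sizes, and $d,d'$ the due
dates reached at its start and end. Let $\nu$ be $d'-d$ plus the number of insertions in the
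batch. The numbers $\nu$ sum to $O(D)$, so it suffices to spend $\tO(w+b\nu)$ time on the batch.

All of $S'=(S+\SSS(X))\cap[0,d]$ is present at the end of the batch. Hence
$|S'\setminus S|\le\nu$, the set $C=((S+X)\setminus S)\cap[0,d']$ has at most $\nu$ elements, and
\begin{equation}\label{eq:shift}
|S\triangle(S+y)|\le2(\nu+y)\qquad\text{for all }y\in\SSS(X).
\end{equation}
A seed of a marked group of size $p$ lies in $C$, or is $p$ plus an element inserted during the
batch. Given $C$, we can thus find all seeds in $\tO(b\nu)$ time.

To compute $C$, fix $q\in X$ and list $M=S\setminus(S+q)$ and $(S+q)\setminus S$. Then compute
$M+X$ by Lemma~\ref{lem:tools}(b). If $x\in C$ lies in neither $M+X$ nor $S+q$, then $x-q\in C$.
So we obtain the rest of $C$ by testing $x+q$, in $\tO(b)$ time, for each element $x\in C$ found.
It remains to show that $|M+X|=\tO(w+b\nu)$.

We claim that there are $O(\log w)$ numbers $c=O(w\log w)$ such that each $p\in X$ has
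$c-p\in\SSS(X)$ for one of them. Let $Y\subseteq X$ be the set of sizes not yet covered. If
$|Y|<4\log w$, use $c=p$ for each $p\in Y$. Otherwise let $Y_i$ be the set of sums of $i$
distinct elements of $Y$. Since $|Y_i|\le iw+1$, some $i<2\log w$ has $|Y_{i+1}|\le2|Y_i|$. At
least $|Y_i||Y|/2$ pairs in $Y_i\times Y$ have their sum in $Y_{i+1}$. So one $c\in Y_{i+1}$
covers a quarter of $Y$, and the claim follows.

Fix such a $c$, and consider the sums $x=s+p$ with $s\in M$ and $p$ covered by $c$.
\begin{itemize}
\item At most $\nu+w$ of them lie outside $S$.
\item At most $\tO(\nu+w)$ of them lie in $S\setminus(S+q+c)$. This follows
from~\eqref{eq:shift}, because $q+c$ is a sum of three elements of $\SSS(X)$.
\item For all others, $s-q=(x-q-c)+(c-p)$ lies in $S'\setminus S$. This leaves at most $\nu$
choices of $s$, and so at most $b\nu$ sums.\qedhere
\end{itemize}
\end{proof}

The \emph{zone} of a scale $\sigma$ is the interval of jobs
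$Z(\sigma)=\{j: d_{j-1}\ge3\lambda\sigma\text{ and }e_j\ge3\lambda\sigma\}$. We always consider it
at scale $\sigma$.

\begin{lemma}\label{lem:low}
Suppose that Theorem~\ref{thm:dichotomy} has shown $Z(\sigma')$ to be flat for all scales
$\sigma'<\sigma$. For any $J\subseteq[1,k]$ and $D=O(\lambda\sigma)$, the masses up to $D$ of the
left-feasible subsets of $J$ can be computed in $\tO(n)+\hO(w^{3/2})$ time. The same holds for
right-feasible subsets of any $J\subseteq(k,n]$.
\end{lemma}

\begin{proof}
Split the due dates below $D$ into the range $[0,8\lambda w)$, for which we put $\sigma'=w$, and
the ranges $[4\lambda\sigma',8\lambda\sigma')$ for $w<\sigma'<\sigma$. Extend the last range to
$D$ if necessary. In the first range all sizes fit the minor number $\alpha=0$. The jobs of any
other range lie in $Z(\sigma')$, since $d_{j-1},e_j\ge d_j-w$ for $j\le k$.

Process the ranges in order. In each, apply Theorem~\ref{thm:merge}, and mark the fitting groups
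of each size class $q$ with $\sigma'/q\le w^2/\sigma'$. Then $N=\hO(w^2/\sigma')$ and
$W=\hO(\sigma')$, so Lemma~\ref{lem:batch} takes $\tO(n)+\hO(w^{3/2})$ time. Finally add the
subset sums of the jobs with $d_j\ge D$, using Lemma~\ref{lem:tools}(a,b). The last statement
follows by mirroring.
\end{proof}

\begin{lemma}\label{lem:dense}
If $Z(\sigma)$ is dense and a solution exists, then one of height at most $5\lambda\sigma$ exists.
\end{lemma}

\begin{proof}
Let $g$, $G$ and the interval $I$ witness density, and let $G'=G\cap(k,n]$. Let $(A,B)$ be a
solution of larger height. Among any $g$ jobs, some nonempty subset has mass divisible by $g$. So
each of $A\setminus G$ and $B\setminus G$ splits into parts of mass at most $gw\le\sigma$, where
all masses but that of one remainder are divisible by $g$.

Let $A'$ and $B'$ start as the two remainders. Then $p(A')-p(B')\equiv\Delta\pmod g$. Add parts
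to one side until $\Delta+p(G')-p(A')+p(B')$ lies in $I$. This happens before that side reaches
mass $2\lambda\sigma$, so there are enough parts. The number obtained is a multiple of $g$, and
hence equals $p(T)$ for some $T\subseteq G$. Add $T\setminus G'$ to $A'$ and $G'\setminus T$ to
$B'$. Now $p(A')-p(B')=\Delta$, and both masses are at most $3\lambda\sigma$. If
$d_j<3\lambda\sigma$, then $[1,j]$ contains no job of $G$, so $A'\cap[1,j]\subseteq A$. Thus $A'$
is left-feasible, and likewise $B'$ is right-feasible.
\end{proof}

\section{Algorithm via Planar Lifts}\label{sec:lift}

We now treat the case that all zones are flat. Put $\sigma=w^{3/2}$ and $R=10\lambda\sigma$, and
assume $d_k\ge5\lambda\sigma$. Then $Z(\sigma)=(c,c']$ with $c<k<c'$, and
$d_c,e_{c'}<3\lambda\sigma+w$. Let $\alpha$ show that this zone is flat, and let $F$ be the set
of its jobs that fit $\alpha$. The set $F$ is nonempty. Outside $F$, a solution takes mass at most
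$R/2$ in $[1,c']$ and rejects mass at most $R/2$ in $(c,n]$.

An \emph{$F$-path} is a path $z_c,\dots,z_{c'}$ that starts at $0$ and rejects all jobs outside
$F$. Its \emph{value} is $V(z)=\sum_{j\in F}\rho(p_j)(z_j-z_{j-1})$. If $z$ is integral, then
$(z_{c'},V(z))$ is the sum of the lifts of the jobs it takes. The $F$-path of a solution takes
the same jobs of $F$ as the solution.

\begin{lemma}\label{lem:round}
There are $O(\sqrt w)$ different sizes in $F$. Moreover, let $\gamma$ and $z$ be $F$-paths with
the same endpoint and value, where $\gamma$ is integral. Then there is an integral $F$-path
$\gamma'$ with this endpoint and value such that
\begin{enumerate}
\item[(a)] $|\gamma'_j-z_j|\le R/4$ for all $j$;
\item[(b)] $\gamma'$ agrees with $\gamma$ on every job on which $z$ does;
\item[(c)] the jobs taken by one of $z,\gamma'$ and rejected by the other have mass at most $R/4$.
\end{enumerate}
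\end{lemma}

\begin{proof}
Give $(x,a)$ the norm $\max\{|x|/w,\ |a-\alpha x|\sigma/(4w)\}$. All lifts from $F$ have norm at
most $1$. The ball of radius $6$ has area $O(\sqrt w)$, and it contains $O(\sqrt w)$ integer
points. This follows from Pick's theorem if these points are not collinear, and
from~\eqref{eq:lift} if they are. The first claim follows.

Let $\zeta_j=(z_j-z_{j-1})/p_j$. We first round as in~\cite{BG}. Scan $F$ in order. Whenever three
scanned coordinates are fractional, move along a linear dependence of their lifts until one of
them is $0$ or $1$. Round the at most two fractional coordinates left at the end arbitrarily. The
result $\zeta'$ keeps the integral coordinates of $\zeta$, and all prefix sums of the vectors
$(\zeta'_j-\zeta_j)\hat p_j$ have norm at most~$2$.

Consider the jobs on which $\zeta'$ and $\gamma$ differ, each with its lift signed by the
direction of the change. Their sum $v$ has norm at most $2$. Remove nonempty zero-sum subsets as
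long as possible, and obtain $\gamma'$ from $\gamma$ by switching the removed jobs. Apply
Lemma~\ref{lem:facts}(a) to the remaining vectors together with $-v$. It orders the remaining
vectors so that their partial sums have norm at most $6$. These partial sums are distinct, so
only $O(\sqrt w)$ jobs remain. Hence $\gamma'$ differs from $\zeta'$ on mass $O(\sigma)$, which
gives (a) and (c). Property (b) holds by construction.
\end{proof}

Among the $F$-paths below $d$ with the highest endpoint, let $y^+$ maximize $V$ and let $y^-$
minimize it. If we cut the jobs into unit pieces, these are optimal bases of a scheduling
matroid. They are integer-valued, and we find them in $\tO(n)$ time with a heap: add the jobs in
order, and after job $j$ discard the worst pieces until the mass is at most $d_j$.

Let $y\in\{y^+,y^-\}$ have shadow $b$, and let $\bar b_j$ be the mass of the jobs in
$F\cap(j,c']$ that $b$ rejects. Copying the increments of $d$ on $F$ gives an $F$-path below $d$.
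Therefore $y_{c'}\ge b_{c'}\ge d_{c'}-R/2$, and
\begin{equation}\label{eq:shadow}
b_j\le d_j,\qquad \bar b_j\le d_j+P_{c'}-P_j-b_{c'}\le e_j+R .
\end{equation}
Define
\begin{align*}
G_L&=\{j\in F: j\le k,\ b\text{ takes }j,\ b_{j-1}\ge3R\},\\
G_R&=\{j\in F: j>k,\ b\text{ rejects }j,\ \bar b_j\ge4R\}.
\end{align*}
A solution $(A,B)$ is \emph{near} $y$ if its $F$-path is everywhere within $8R$ of $y$. It is
\emph{loose} for $y$ if $p(A\setminus G_L)\le3R$ and $p(B\setminus G_R)\le3R$.

\begin{lemma}\label{lem:normal}
If a solution exists, then for some $y\in\{y^+,y^-\}$ there is a solution that is near $y$ or
loose for $y$.
\end{lemma}

\begin{proof}
Let the $F$-path of some solution have endpoint $T$ and value $V_0$. Our bounds on the jobs
outside $F$ give
\begin{equation}\label{eq:T}
d_{c'}-R\le T\le y^\pm_{c'}\le d_{c'}
\qquad\text{and}\qquad
|T-p(F\cap(k,c'])|\le R .
\end{equation}
The lowest $F$-path ending at $T$ is $\gamma^0_j=(T-p(F\cap(j,c']))^+$. We assume
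$V(\gamma^0)\le V_0$ and use $y=y^+$. The other case is the same with $-V$ and $y^-$.

Call position $j$ \emph{bad} for an $F$-path $\gamma$ if $|\gamma_j-y_j|>6R$. If the $F$-path of
some solution has no bad position, we are done. Otherwise, among the solutions with endpoint $T$
and value $V_0$, choose one whose $F$-path $\gamma$ has its last bad position $m$ as early as
possible.

An $F$-path $z$ ending at $T$ is \emph{safe} if at every $j$ one of the following holds:
\begin{enumerate}
\item[(S1)] $z_j\le d_j-R$;
\item[(S2)] $z$ rejects every job in $(c,j]$ that $\gamma$ rejects;
\item[(S3)] $z$ takes every job in $(j,c']$ that $\gamma$ takes.
\end{enumerate}
Note that (S2) or (S3) holds wherever $z_j=\gamma^0_j$. If $z$ is safe and $V(z)=V_0$, then
replacing $\gamma$ by the path $\gamma'$ of Lemma~\ref{lem:round} gives another solution. Indeed,
(S1) leaves room for the rounding error and for the jobs outside $F$, while (S2) and (S3) each
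imply $\gamma'_j\le\gamma_j$. We shall move continuously through safe paths from one of value at
least $V_0$ to $\gamma^0$. Some path on the way has value $V_0$, and we examine its rounding.

Let $\epsilon$ be the sign of $\gamma_m-y_m$, and put
\[
\delta_j=\Bigl(\min_i\ \epsilon(\gamma_i-y_i)-2R\Bigr)^+,
\]
where $i$ ranges over the positions between $j$ and $m$, inclusive. Then $\delta$ rises from
$\delta_c=0$ to $\delta_m>4R$ and falls back to $\delta_{c'}=0$. Each increment of
$\epsilon\delta$ lies between $0$ and the corresponding increment of $\gamma-y$. So
$\gamma-\epsilon\delta$ and $y+\epsilon\delta$ are $F$-paths. They lie pointwise between $\gamma$
and $y$, and hence below $d$. Optimality of $y$ gives $V(y+\epsilon\delta)\le V(y)$, so
$V(\gamma-\epsilon\delta)\ge V_0$. We start from $\gamma-\epsilon\delta$.

\emph{Stage 1.} Let $s$ grow from $0$ to $R$ in
\[
\begin{array}{c|cc}
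z_j & j\le m & j\ge m\\\hline
\epsilon=+1 & (\gamma_j-\max\{\delta_j,s\})^+ & \gamma_j-\delta_j\\
\epsilon=-1 & (\gamma_j+\delta_j-s)^+ & \gamma_j+(\delta_j-s)^+
\end{array}
\]
The two formulas in each row agree at $m$, and they are built from paths by shifts, minima and
maxima. If $\epsilon=+1$, then (S2) holds for $j\le m$ and (S3) for $j\ge m$. If $\epsilon=-1$,
then (S1) holds on the support of $\delta$, (S2) before it, and (S3) after it. The final path
$z^1$ satisfies $z^1\le(d-R)^+$ on $[c,m]$.

\emph{Stage 2.} Let $z^2$ be the pointwise median of $y-3R$, $z^1$ and $y+3R$ on $[c,m]$, and let
it equal $z^1$ on $[m,c']$. This is consistent because $|z^1_m-y_m|\le3R$. Move linearly from
$z^1$ to $z^2$. These paths are safe: they stay below $(d-R)^+$ on $[c,m]$, and (S1) or (S3)
still holds on $[m,c']$.

No path of Stages 1 and 2 has value $V_0$. Otherwise position $m$ would not be bad for its
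rounding $\gamma'$, by Lemma~\ref{lem:round}(a). For $j>m$, the value $\gamma'_j$ would lie
between $\gamma_j$ and $y_j$, by Lemma~\ref{lem:round}(a,b). This contradicts the choice of $m$.
Note that $z^2\le d$, and that $z^2$ is everywhere within $6R$ of $y$.

\emph{Stage 3.} Let $s$ grow from $0$ to $R$ in $z=\max\{z^2-s,\gamma^0\}$. If $z_j>\gamma^0_j$,
then the increments of $z$ are at most those of $z^2$ up to $j$, and at least those of $z^2$
after $j$. So $z$ inherits safety from $z^2$.

\emph{Stage 4.} Move linearly to $\max\{b-6R,\gamma^0\}$, which ends at $T$ by~\eqref{eq:T}.
These paths lie below $\max\{d-R,\gamma^0\}$, so they are safe. All paths of Stages 3 and 4 are
within $7R$ of $y$. If one of them has value $V_0$, its rounding is near $y$.

\emph{Stage 5.} Let $s$ grow from $6R$ in $z=\max\{b-s,\gamma^0\}$ until $z=\gamma^0$. These paths
are safe for the same reason. Suppose that $z$ does not reject a job $j\le k$. Then either
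$z_j=b_j-s$ and $j\in G_L$, or $\gamma^0_j>0$. By~\eqref{eq:T}, the jobs of $F\cap[1,k]$ of the
second kind have mass at most $R+w$. Adding the jobs outside $F$ and those in
Lemma~\ref{lem:round}(c), we see that the rounded solution has $p(A\setminus G_L)\le3R$.
Similarly, the mass of $F\cap(j,c']$ that $z$ leaves out is
\[
\max\{\bar b_j-s',\ (p(F\cap(j,c'])-T)^+\},\qquad\text{where }s'=s+T-b_{c'}\ge5R.
\]
The same argument gives $p(B\setminus G_R)\le3R$. So the solution is loose.
\end{proof}

A \emph{test} for a class of solutions is an algorithm that accepts if the class is nonempty, and
accepts only if the instance has a solution.

\begin{lemma}\label{lem:loose}
There is a test for solutions that are loose for $y$ that runs in $\tO(n)+\hO(w^{3/2})$ time.
\end{lemma}

\begin{proof}
By~\eqref{eq:shadow}, $p(G_L\cap[1,j])\le(d_j-3R)^+$ and $p(G_R\cap(j,n])\le(e_j-3R)^+$. So a
left-feasible set of mass at most $3R$ stays left-feasible when we add any subset of $G_L$, and
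likewise on the right. Apply Lemma~\ref{lem:low} with $D=3R$ to $[1,k]\setminus G_L$ and to
$(k,n]\setminus G_R$. Two sumset computations then finish the test, provided that we know
$\SSS(G_L)-\SSS(G_R)=\SSS(G_L\cup G_R)-p(G_R)$ within $[-4R,4R]$.

Write the multiplicity of each size in $G_L\cup G_R$ in base $2$ with digits $1$ and $2$. This
gives $\SSS(G_L\cup G_R)=\sum_i2^i\SSS(X_i)$ for $O(\log n)$ multisets $X_i$ that contain each
size at most twice. By Lemma~\ref{lem:round}, $p(X_i)=O(\sigma)$. Put
$T_i=\sum_{h\ge i}2^{h-i}\SSS(X_h)$, so that $T_i=\SSS(X_i)+\{2x:x\in T_{i+1}\}$. To compute
$T_i$ in an interval of length $\ell$, we need $T_{i+1}$ only in an interval of length
$\ell/2+O(\sigma)$. So we get the required part of $T_0$ in $\tO(R)$ time.
\end{proof}

The test for near solutions uses the following theorem, proved in Section~\ref{sec:walk}. Note
that $W$ bounds the sum over a \emph{single} block.

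\begin{theorem}\label{thm:walk}
Consider \emph{runs} $r=1,\dots,N$, each with an integer step $0<|a_r|\le w$ and a multiplicity
$u_r\ge1$. Let $f_0,\dots,f_N\in(-w,0]$ be integer \emph{floors} such that $f_r-f_{r-1}$ lies
between $0$ and $a_r$, and equals $0$ if $u_r>1$. Let $H\ge20w$ and $Y_0\subseteq[f_0,H]$, and put
\[
Y_r=\bigl(Y_{r-1}+\{0,a_r,\dots,u_ra_r\}\bigr)\cap[f_r,H].
\]
Suppose that the runs are cut into $M$ blocks, each with $\sum|a_r|\le W$. Suppose also that in
each block but the last, the runs of either sign have mass $\sum u_r|a_r|\ge2H$. Then $Y_N$ can
be computed in $\tO(N+H+W+Mw)$ time.
\end{theorem}

\begin{lemma}\label{lem:near}
There is a test for solutions near $y$ that runs in $\tO(n)+\hO(w^{3/2})$ time.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:low} gives the values at position $c$ that can be reached from $0$, and the values
at position $c'$ from which $t$ can be reached. We try to connect them below the \emph{ceiling}
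$d'=\min\{d,y+9R\}$. A near solution stays below $d'$ and within $L=17R$ of it.

Cut $(c,c']$ into \emph{pieces}, ending a piece as soon as both $d'_j$ and $P_j-d'_j$ have risen
by $L$ in it. There are $O(\sqrt w)$ pieces, since $d_k,e_k=O(w^2)$ and $d'_{c'}=d_{c'}$. In each
piece, one of the two sequences rises by at most $L+w$. Apply Theorem~\ref{thm:merge} to the
piece or to its mirror image accordingly, with the ceiling as due dates, and re-sort its jobs by
group. At a boundary shared by two pieces, keep the lower ceiling. This has three consequences.
\begin{itemize}
\item Integral paths below the ceiling can attain the same tuples of values at the piece
boundaries as before.
\item A path that is within $L$ of the old ceiling at the boundaries is everywhere within
$2L+w\le H:=3L$ of the new ceiling.
\item The sizes of the groups in one piece, counted once per group, sum to
$\hO(L+w^3/\sigma+\lambda\sigma)=\hO(w^{3/2})$.
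\end{itemize}

Tighten the new ceiling and call the result $d''$. Along a group, $d''$ is the minimum of a
constant and of $P_j$ plus a constant. So each group splits into at most three runs: jobs that
$d''$ takes, one single job, and jobs that $d''$ rejects. By the first consequence, applied to
the shadow of $d'$, we have $d''>d'-w$ at the boundaries. Hence, in every piece but the last, the
shadow $b''$ of $d''$ takes mass at least $L-2w$ and rejects mass at least $L-2w$.

Describe an integral path $x$ by the differences $b''_j-x_j$. Deviating from $b''$ on job $j$ is
a step of $+p_j$ if $b''$ takes $j$, and of $-p_j$ otherwise. The ceiling becomes the floor
$b''-d''\in(-w,0]$. This floor changes by an amount between $0$ and the step, and it is constant
along jobs that $d''$ takes or rejects. So Theorem~\ref{thm:walk} applies, with seven pieces per
block, $W=\hO(w^{3/2})$ and $M=O(\sqrt w)$. It computes the endpoints of a family of paths below
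the ceiling that includes all those staying within $H$ of it.
\end{proof}

\begin{algorithm}[h]
\caption{\textsc{LiftScheduler}, which decides whether a solution exists}\label{alg:main}
\begin{algorithmic}[1]
\For{$\sigma=w,2w,4w,\dots,w^{3/2}$}
  \State Apply Theorem~\ref{thm:dichotomy} to $Z(\sigma)$.
  \If{$Z(\sigma)$ is reported dense, or $d_k<5\lambda\sigma$}
    \State Return whether a solution of height at most $5\lambda\sigma$ exists
    (Lemma~\ref{lem:low}).
  \EndIf
\EndFor
\State Compute $y^+$ and $y^-$, and run the tests of Lemmas~\ref{lem:loose} and~\ref{lem:near}
for both.
\State Return whether some test accepts.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} is correct by Lemmas~\ref{lem:dense} and~\ref{lem:normal}. We call it
$O(\log w)$ times, for a total of $\tO(n)+\hO(w^{3/2})$ time. If $n\ge w^2$, the first term
dominates. Otherwise $\log n=O(\log w)$. This proves Theorem~\ref{thm:main}, subject to
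Theorems~\ref{thm:dichotomy}, \ref{thm:merge} and~\ref{thm:walk}.

\section{Fast Signed Walks}\label{sec:walk}

In this section we prove Theorem~\ref{thm:walk}. At time $r$ we store $Y_r$ as a bit string with
one \emph{cell} for each integer in $[f_r,H]$.

To process run $r$ with step $a$, list all pairs of cells $(x,x+a)$ of which exactly one is in
$Y_{r-1}$. Such a mismatch is \emph{forward} if $x\in Y_{r-1}$ and \emph{backward} otherwise. If
the floor drops, create the new cells by copying the substring that lies $|a|$ cells higher. For
each forward mismatch, \emph{fill} the cells $x+a,x+2a,\dots$, stopping after $u_r$ cells, at an
element of $Y_{r-1}$, or at the end of the string. If the floor rises, delete the cells below it;
none of these was filled by run $r$. This computes $Y_r$. It remains to bound the numbers of
fills and of backward mismatches.

The \emph{class} of run $r$ consists of the sign of $a_r$ and the power of two $q$ with
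$|a_r|\in(q/2,q]$. Put $J=[H/2-2q,H/2+2q]$. Starting from the block of $r$, skip the next block,
and then continue until runs of this class of total mass at least $w$ have passed. Let $r^+$ be
the time reached. Define $r^-$ in the same way, going back in time. Put
\[
\Gamma_r=|(Y_{r^+}\setminus Y_{r^-})\cap J|.
\]
If $r^-$ or $r^+$ does not exist, put $\Gamma_r=q$ instead.

\begin{lemma}\label{lem:gamma}
$\sum_r\Gamma_r=O((W+w)\log w)$.
\end{lemma}

\begin{proof}
Fix a class and a time $\tau$. The runs $r\le\tau$ of this class with $r^+\ge\tau$ lie in two
consecutive blocks, except for runs whose steps sum to $O(w)$ in absolute value. To see this,
apply the definition of $r^+$ to the earliest of them. So there are $O((W+w)/q)$ such runs. The
same bound holds for the runs with $r^-<\tau<r$, and for the runs where $r^-$ or $r^+$ does not
exist. Each of the $O(q)$ cells of $J$ is filled at most once. Hence the class contributes
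$O(W+w)$, and there are $O(\log w)$ classes.
\end{proof}

\begin{lemma}\label{lem:mix}
Take two windows of $|a_r|$ consecutive cells, each at any time in the block of $r$, including
its start and end. Their numbers of set cells differ by at most $3\Gamma_r$.
\end{lemma}

\begin{proof}
We may assume that $r^-$ and $r^+$ exist. Let $K$ be $[H/2-q,H/2]$ or $[H/2,H/2+q]$. We first
show how to move a window rigidly, by legal steps, so that its smallest cell lies in $K$ at time
$r^+$. Let $K'$ be the interval of length $w$ next to $K$ from which the steps of the class lead
towards $K$.

If the smallest cell is below $K'$, use all positive steps and no negative steps until it enters
$K'$. The window respects the floor, because the floor rises only on positive steps and by at
most their length. If the smallest cell is above $K'$, use only negative steps. In both cases it
is in $K'$ by the end of the next block. From there, the steps of the class carry it into $K$ by
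time $r^+$. The condition on the floors is unchanged if we reverse time and negate the steps. So
every window can likewise be reached from a window that starts in $K$ at time $r^-$.

Move the first window to a window $I\subseteq J$ at time $r^+$, and reach the second from a window
$I'\subseteq J$ at time $r^-$. Choose the two intervals $K$ so that $I'$ is a shift of $I$ in the
direction of $a_r$. Each cell of $I$ is joined to the congruent cell of $I'$ by steps $a_r$ inside
$J$. Run $r$ has at most $\Gamma_r$ forward mismatches inside $J$, so
$|Y_{r-1}\cap I|\le|Y_{r-1}\cap I'|+\Gamma_r$. Therefore
\[
|Y_{r^+}\cap I|\le|Y_{r-1}\cap I|+\Gamma_r\le|Y_{r-1}\cap I'|+2\Gamma_r
\le|Y_{r^-}\cap I'|+3\Gamma_r .
\]
The first window has at most $|Y_{r^+}\cap I|$ set cells, and the second has at least
$|Y_{r^-}\cap I'|$.
\end{proof}

The difference between the numbers of backward and forward mismatches of run $r$ telescopes. It
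equals the difference between the numbers of set cells in the two end windows of length $|a_r|$.
By Lemma~\ref{lem:mix} it is at most $3\Gamma_r$. Each forward mismatch causes a fill, so only the
fills remain to be counted.

Regard a cell that is deleted and created again as a new cell. Then each cell is filled at most
once. There are $H+1$ nonnegative cells, and at most $(M+1)w$ negative cells that exist at some
block boundary. Any other cell is created by a run $r$ and deleted by a run $r'$ of the same
block. The cells with a given pair $(r,r')$ form a \emph{segment} of at most
$\min\{|a_r|,|a_{r'}|\}$ consecutive cells. The window of length $|a_r|$ or $|a_{r'}|$ that starts
at the smallest of them exists from time $r$ to time $r'-1$. By Lemma~\ref{lem:mix}, the segment
receives at most $3\min\{\Gamma_r,\Gamma_{r'}\}$ fills.

Cells are deleted in the reverse order of their creation. So the largest cell of the segment is
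the largest one created by $r$ or the largest one deleted by $r'$. Charge the segment to that
run. No run is charged twice. By Lemma~\ref{lem:gamma}, the total number of fills is
$\tO(H+W+Mw)$. This proves Theorem~\ref{thm:walk}.

\section{Finding Lifts and Merging Due Dates}\label{sec:structure}

\subsection{Flat or Dense}

Put $\ell=\log_2w$. The next lemma is the main step towards Theorem~\ref{thm:dichotomy}.

\begin{lemma}\label{lem:fourier}
There is a constant $C$ with the following property. Let $Y$ be a multiset of sizes divisible by
$g$, with $p(Y)\ge C\sigma\ell^3$. Then one of the following holds.
\begin{enumerate}
\item[(a)] For some $G\subseteq Y$ of mass $O(\sigma\ell^3)$, the set $\SSS(G)$ contains all
multiples of $g$ in a subinterval of $[0,p(G)]$ of length $2\sigma$.
\item[(b)] There is a fraction $\alpha$ with denominator at most $w$ and $g\alpha\notin\ZZ$ such
that $\|\alpha p\|\le p/\sigma$ for all of $Y$, except for mass $O(\sigma\ell^3)$.
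\end{enumerate}
\end{lemma}

\begin{proof}
Choose $G_0\subseteq Y$ of mass $\mu\in[C\sigma\ell^3,C\sigma\ell^3+w]$, and let $S_j$ be the set
of subset sums of its first $j$ elements. The numbers $\ln(|S_j|/|S_{j-1}|)$ sum to at most
$2\ell$. So for some $j$, the $j$th element $q$ satisfies
$|S_j|-|S_{j-1}|\le(4\ell q/\mu)|S_{j-1}|$. The left side counts the maximal progressions of
difference $q$ in $S_{j-1}$. Hence $S_j$ contains a progression of difference $q$ that spans a
length of at least $\mu/(4\ell)\ge C\sigma\ell^2/4$.

Next we build sets $B_1,\dots,B_{\ell+1}\subseteq g\ZZ/q\ZZ$ one after another. Start with
$B_i=\{0\}$. While some set $T$ of elements not chosen so far has $p(T)\le2\sigma$ and
$|B_i\cup(B_i+p(T))|>1.01|B_i|$, choose $T$ and replace $B_i$ by this union. The sets $T$ have
total mass at most $C'\sigma\ell^2$ for an absolute constant $C'$. Put $C=4C'+8$. If
$B_1+\dots+B_{\ell+1}$ is the whole group, then the chosen elements together with $G_0$ give~(a).

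Otherwise some nontrivial character $\chi(x)=e^{2\pi\mathrm i\alpha x}$ has an average of absolute
value more than $1/2$ on some $B=B_i$. Indeed, if there were none, Fourier inversion and
$q2^{-\ell-1}<1$ would show that the sum covers the group. Here $q\alpha\in\ZZ$ and
$g\alpha\notin\ZZ$. For every set $T$ of unchosen elements with $p(T)\le2\sigma$,
\[
\tfrac12|1-\chi(p(T))|\le|B\triangle(B+p(T))|/|B|\le0.02,
\qquad\text{so}\qquad \|\alpha\,p(T)\|\le0.01 .
\]
Let $v(p)\in[-0.01,0.01]$ be the signed distance from $\alpha p$ to the nearest integer, for
unchosen $p$. Suppose that those with $v(p)>p/\sigma$ had mass more than $\sigma$. Adding them one
by one, we would find a set $T$ with $p(T)\le2\sigma$ and $\sum_{p\in T}v(p)\in(0.01,0.02]$. This
is a contradiction. The same applies to $v(p)<-p/\sigma$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Call a fraction \emph{simple} if its reduced denominator is below $\sigma/(16w)$. Every other
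fraction with denominator at most $w$ is farther than $16/\sigma$ from it. Suppose that $X$ is not
dense. We claim that some $\alpha$ is farther than $8/\sigma$ from all simple fractions and has
$\|\alpha p\|\le p/\sigma$ for all of $X$, except for mass $\lambda\sigma$.

Start with $g=1$ and $Y=X$, and repeat the following. If $p(Y)<C\sigma\ell^3$, discard $Y$ and
stop with $\alpha=1/w$. If $g\ge\sigma/(16w)$, stop with $\alpha=1/g$. Otherwise
Lemma~\ref{lem:fourier}(b) gives a fraction $\alpha$, and we discard the exceptions from $Y$. If
$\alpha$ is farther than $8/\sigma$ from all simple fractions, stop. If not, then $\alpha$ is
itself simple, and its denominator $g'$ does not divide $g$. Each $p\in Y$ has a fraction $a/p$
within $1/\sigma$ of $\alpha$, which must equal $\alpha$. So $g'$ divides $p$, and we continue
with $\operatorname{lcm}(g,g')\ge2g$. There are at most $\ell+1$ rounds, so the discarded mass is
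$O(\sigma\ell^4)\le\lambda\sigma$. This proves the claim.

For the algorithm, choose a prime $Q\in(\sigma,2\sigma]$, and let $\bar p$ denote $p$ rounded up
to a power of two. For every $a\in\{0,\dots,Q-1\}$, compute the mass of the $p\in X$ with
$\|ap/Q\|>2\bar p/\sigma$. For fixed $\bar p$ and nonzero $a$, this is a convolution over the
cyclic group $(\ZZ/Q\ZZ)^\times$, so it takes $\tO(|X|+\sigma)$ time. Cross out the numbers $a/Q$
that are not minor; there are $O(1)$ for each of the $O(w)$ simple fractions in $[0,1]$. Any
remaining $a/Q$ whose computed mass is at most $\lambda\sigma$ shows that $X$ is flat. If $X$ is
not dense, then the one nearest to the $\alpha$ of the claim, modulo $1$, qualifies. So we report
that $X$ is dense if there is none.
\end{proof}

\subsection{Merging Due Dates}

We now prove Theorem~\ref{thm:merge}. Put $K=2^{\lceil\sqrt{\log w\log\log w}\rceil}$. We treat
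each size class $(q/2,q]$ separately, and view each group that fits $\alpha$ as the point given
by its due date and its slope.

A \emph{box} is a set of such groups, together with a time interval and a slope interval that
contain them and a parameter $s\ge1$. It is \emph{collinear} if all its slopes are equal. We
maintain three conditions.
\begin{itemize}
\item The time interval has length at most $sq$.
\item If the box is not collinear, the slope interval has length at most $s/q^2$.
\item Every size $p$ in the box has $\gcd(\hat p)\le s$.
\end{itemize}
In a box that is not collinear, the second condition bounds all determinants of two lifts by $s$.
This implies $s\ge1$ and the third condition. By~\eqref{eq:lift}, all groups together form a box
with parameter $s_0=D/q+16w^2/\sigma$.

We process a box as follows. If it is collinear and its time interval is shorter than $1$, it has
at most $s$ groups and we stop. Otherwise cut the time interval into $K$ equal \emph{slots}. If
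the box is not collinear, also cut the slope interval into $K$ equal \emph{strips}. In each slot
and strip, classify the sizes by the power of two $u$ such that their number of groups there lies
in $[u,2u)$. The groups of one class form a \emph{tile}. The tile has \emph{kind} $(u,m)$ if its
number of sizes lies in $[m,2m)$, where $m$ is a power of two. There are $O(\log^2w)$ kinds.

A tile is \emph{light} if $um<K^5s$, and \emph{heavy} otherwise. A heavy tile in strip $i$ is
\emph{covered} if later slots contain two tiles of the same kind, one in a strip $\le i-2$ and
one in a strip $\ge i+1$. In a collinear box, one later tile of the same kind suffices. We act as
follows.
\begin{itemize}
\item Light tiles are left unchanged.
\item In a covered tile, the last $\nu=\lceil K^4s/m\rceil$ groups of each size are left
unchanged. All its other jobs get the due date $\lceil\tau\rceil$, where $\tau$ is the start of
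the time interval of the box.
\item Every other tile becomes a box and is processed recursively. Its parameter is $s$ if it is
collinear, and $s/K$ otherwise.
\end{itemize}
The recursion has depth $O(\log_Kw)$, so it takes $\tO(n)$ time.

\begin{lemma}\label{lem:relation}
A covered tile has $m=O(K^2s)$. Let $p$ be one of its sizes, and choose at least $m/2$ sizes from
each covering tile. Then for some $1\le\kappa\le\nu$, the number $\kappa p$ is a sum of chosen
sizes, each used at most $\nu$ times.
\end{lemma}

\begin{proof}
In a collinear box, all sizes are among the first $s$ multiples of $p_0=p/\gcd(\hat p)$. So
$m\le s$. The sizes are distinct modulo $p$. Lemma~\ref{lem:facts}(b), applied in $p_0\ZZ/p\ZZ$,
gives the relation with $O(s/m)$ terms on each side.

Otherwise let $l$ be a chosen size from the covering tile of smaller slope, and let $X$ be the set
of lifts of the chosen sizes from the other covering tile. The slopes of $p$ and $l$ differ by at
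least a $1/K$ fraction of the slope interval, and all sizes lie in $(q/2,q]$. So in the basis
$\hat p,\hat l$, each vector of $X$ has coordinates of absolute value $O(K)$. Its coefficient of
$\hat l$ is not positive.

Consider the quotient of $\ZZ^2$ by the lattice that $\hat p$ and $\hat l$ generate. It has order
at most $s$, and each of its classes contains $O(K^2)$ vectors of $X$. Hence $m=O(K^2s)$. By
Lemma~\ref{lem:facts}(b), a nonempty sum of $O(K^2s/m)$ vectors of $X$ equals
$\kappa\hat p-\kappa'\hat l$ for integers $\kappa,\kappa'$. These are $O(K^3s/m)$ in absolute
value, and $\kappa'\ge0$. The first coordinates give the relation, and show that $\kappa\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Lowering due dates creates no new early masses. Conversely, fix a start time and an attainable
mass. Number the jobs in order of their original due dates. Among the early sets of this mass,
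let $E$ maximize $\sum_{j\in E}jp_j$, and schedule $E$ in this order. Replacing some jobs of $E$
by jobs of the same total mass that come after all of them would keep the set early and increase
this sum. So no such exchange is possible.

Suppose that a job $j\in E$ of size $p$ was given the due date $\lceil\tau\rceil$ and finishes
after $\tau$. All later jobs of size $p$ are in $E$, including those of the $\nu$ unchanged groups
of its tile. The jobs of $E$ in the covering tiles run after $j$ and finish by $\tau+sq$. So there
are fewer than $2s$ of them. In each covering tile, at most $4s/u\le m/2$ sizes therefore have
more than $u/2$ jobs in $E$. Every other size there has at least $u/2\ge\nu$ jobs outside $E$;
here we use $um\ge K^5s$ and $m=O(K^2s)$. Now Lemma~\ref{lem:relation} gives a forbidden exchange.
So $E$ meets all the new due dates, which proves~(i).

For (ii), a light tile has $O(K^5s)$ groups, and a covered tile is left with at most
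$2m(\nu+1)=O(K^4s)$ groups. So a box contributes $O(K^7s\log^2w)$ groups, not counting its
children.

Now fix a heavy kind. A collinear box has at most one uncovered tile of this kind. In any other
box, consider the $K\times K$ grid of slots and strips. On each falling diagonal, all but the last
two tiles of this kind have a later one at least two strips lower. On each rising diagonal, all
but the last have a later one in a higher strip. So at most $6K$ tiles of this kind are uncovered.

Give a box the potential $s$ if it is collinear, and $Ks$ otherwise. The children of a box then
have at most $O(\log^2w)$ times its potential in total. The final number of groups is therefore at
most
\[
K^{O(1)}(\log w)^{O(\log_Kw)}s_0=\hO(D/q+w^2/\sigma).\qedhere
\]
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

We have solved $1||\sum p_jU_j$ in $\tO(n)+\pmax^{3/2+o(1)}$ time. Several questions remain.

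\begin{itemize}
\item \emph{The true exponent:} Due dates can encode a problem that is not known to reduce to
Subset Sum. Given $S,X\subseteq[1,N]$ and $t_1,\dots,t_N\in[0,N]$, it asks whether
$s+i=x\le t_i$ for some $s\in S$, $x\in X$ and $i\in[1,N]$. In other words, it checks proposed
lower bounds on the minimum witnesses of a Boolean convolution. Create the following jobs:
\[
\begin{array}{c|ccc}
 & s\in S & i\in[1,N] & x\in X\\\hline
\text{size} & 10N+s & 30N+i & 90N-x\\
\text{due date} & 11N & 40N+t_i & 130N
\end{array}
\]
At most one job from each column can be early. So the early mass $130N$ is attainable exactly
when some triple has $s+i=x\le t_i$. Here $n$, $\pmax$ and $d_{\max}$ are all $O(N)$. Hence an
$\tO(n+\pmax^c)$ or $\tO(n+d_{\max}^c)$ time algorithm, with $c\ge1$, would solve this problem in
$\tO(N^c)$ time. For the hardness of computing all minimum witnesses, see~\cite{FJX}. Is there a
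reduction in the other direction? A first step would be to use~\cite{Hamming} to bring
Theorem~\ref{thm:main} below $3/2$.

\item \emph{Logarithmic factors:} Theorem~\ref{thm:merge} is the only place where we lose more
than a polylogarithmic factor. Can it be proved with $\tO$ in place of $\hO$?

\item \emph{Several machines:} Our arguments use that paths can be compared and shifted in one
dimension. We do not know how to extend them to $Pm||\sum p_jU_j$.
\end{itemize}

\end{document}
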